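\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Th}{\mathscr{T}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\Mod}[1]{#1\text{-}\mathsf{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\name}[1]{\ulcorner #1\urcorner}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\lone}{\mathsf{1}}
\newcommand{\lte}{\mathsf{e}}
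\newcommand{\ltc}{\mathsf{c}}
\newcommand{\ltd}{\mathsf{d}}

\title[Quantale modules are complete]{Quantale modules are complete for
quantitative linear $\lambda$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\lambda$-calculus, enriched category theory, quantale module,
representation theorem}

\begin{document}

\begin{abstract}
Dahlqvist and Neves showed that linear $\lambda$-calculus, with equations
labelled in a continuous integral quantale $\V$, is complete for autonomous
categories enriched over $\V$-categories. The model that witnesses their
theorem is built from terms.

We prove that every theory, over every commutative quantale $\V$, has a complete
model in the category of modules over a commutative quantale. In this model
$\otimes$ is the tensor product of modules and $\multimap$ is the module of
\emph{all} linear maps. The result rests on a representation theorem: each small
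enriched autonomous category embeds isometrically in such a category of modules,
preserving unit, tensor, and internal hom. We also identify the linear
combinations of definable maps by an invariance property, and treat the affine
calculus.

Examples show that the target cannot be replaced by metric spaces, by Banach
spaces, by the algebras of finitary commutative monads, or by modules over
integral quantales.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The value of a completeness theorem depends on how concrete its models are. For
simply-typed $\lambda$-calculus, the term model gives completeness for Cartesian
closed categories, whereas Friedman's theorem~\cite{Fri75} says that sets and
full function spaces already suffice for the pure calculus. We seek a result of
the second kind for quantitative linear $\lambda$-calculus, and we want it for
all theories.

The calculus in question is that of Dahlqvist and Neves~\cite{DN22,DN23}. Its
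equations $v =_q w$ carry a label from a quantale $\V$, and thereby include
inequations and metric equations. For $\V$ continuous and integral, their main
theorem states that an equation is derivable iff it holds in all models on
autonomous (that is, symmetric monoidal closed) categories enriched over
separated $\V$-categories \cite[Thm.~3.16]{DN23}. Moreover, theories and such
categories are equivalent \cite[Thm.~3.23]{DN23}.

One would like to shrink this class of models to metric spaces or to Banach
spaces. A small example shows that this is impossible. Take ground types $X,Y$,
operations $\eta : I \to X\otimes Y$ and $\varepsilon : X \otimes Y \to I$, and
the axioms
\begin{equation}\label{eq:line}
  \varepsilon(\eta(i)) = i \qquad\qquad \eta(\varepsilon(p)) = p .
\end{equation}
They force $X$ to be a point in metric spaces and a line in Banach spaces. All
models in these categories therefore satisfy
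\begin{equation}\label{eq:swap}
  x : X,\ x' : X \rhd x \otimes x' = x' \otimes x : X \otimes X .
\end{equation}
Yet \eqref{eq:swap} is not derivable, since it fails for the odd line in super
vector spaces.

\medskip\noindent\textbf{Contributions.}
We show that linear algebra over quantales does give a complete semantics. Let
$\V$ be \emph{any} commutative unital quantale and $\Th$ \emph{any} linear
$\V\lambda$-theory. We construct a commutative quantale $Q$, a homomorphism
$\V\to Q$, and one model of $\Th$ in $Q$-modules such that
\[
  v =_q w \text{ is a theorem of } \Th
  \quad\Longleftrightarrow\quad
  q\,\sem{v} \le \sem{w}
\]
(Theorem~\ref{thm:complete}). The connectives have their standard meaning: $I$
is $Q$, $\otimes$ is $\otimes_Q$, and $\multimap$ is $\Hom_Q$. This strengthens
\cite[Thm.~3.16]{DN23} by cutting the models down to modules, and by removing
continuity and integrality. The first of these improvements is the substantial
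one. The second only needs the rule for joins to be stated for arbitrary
families.

The underlying result is that every small enriched autonomous category embeds
isometrically into some $\Mod{Q}$ by an autonomous functor
(Theorem~\ref{thm:rep}). To our knowledge this is new even without enrichment.
It turns the equivalence theorem into one between theories and categories of
modules (Corollary~\ref{cor:equiv}). The embedding is also fully complete, in
the following sense: the linear maps that commute with certain reindexing
operators are exactly the $\V$-linear combinations of definable maps
(Theorem~\ref{thm:full}).

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:back} sets up modules and $\V\lambda$-theories over an
arbitrary quantale. Section~\ref{sec:main} contains the construction and the
results just listed. Section~\ref{sec:examples} gives examples that rule out
several natural strengthenings. Section~\ref{sec:concl} treats the affine
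calculus, and shows that finite derivations suffice when $\V$ is integral and
the axioms use finitely many labels.

\medskip\noindent\textbf{Related work.}
The calculus of~\cite{DN23} has been extended with graded
modalities~\cite{DNgraded} and, most recently, with additive
disjunction~\cite{NS26}. Those papers prove (approximate) completeness for
abstract enriched categories over continuous quantales. A first-order analogue
over integral quantales appears in~\cite{LRSZ}, and it has the infinitary join
rule that we use. Equational and denotational distances for a fixed linear
language are compared in~\cite{DHP23}.

Concrete completeness theorems are known for \emph{free} categories without
enrichment. Vector spaces are complete for free autonomous
categories~\cite{Sol97}, and finite-dimensional ones for free traced
categories~\cite{HHP08}. For arbitrary theories one has embeddings into
presheaves with Day convolution~\cite{Day70,NS26,DF26} and into envelopes built
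from presheaves~\cite{Shu20}. There a type denotes a whole diagram indexed by
the syntactic category, and a term denotes a natural transformation. Here a type
denotes one complete lattice with an action of commuting scalars. Quantales
themselves are complete for \emph{provability} in linear logic~\cite{Yet90}, but
as models they identify all proofs of a sequent.

Our construction draws on two older ideas. One is to make a category concrete by
adjoining generic elements, as in the localic covers of Joyal and
Tierney~\cite{JT84} and in Deligne's construction of fibre
functors~\cite{Del90}. (Szyld~\cite{Szy15} raises the existence problem for
fibre functors over sup-lattices, under further conditions that we do not
address.) The other is to recover a function from its value at a fresh constant,
as in normalisation by evaluation~\cite{BS91}. The form of
Theorem~\ref{thm:full} follows the linear L\"auchli semantics of Blute and
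Scott~\cite{BS96}.

\section{Background: quantale modules and linear
\texorpdfstring{$\V\lambda$}{V-lambda}-theories}\label{sec:back}

\subsection{Enriched categories and modules}

All quantales are commutative and unital, and we write their product by
juxtaposition. Fix a quantale $\V$ with unit $k$. It is \emph{integral} if
$k=\top$, which we do not assume.

A \emph{$\V$-category} is a set with a $\V$-valued distance $a$ such that
$k \le a(x,x)$ and $a(x,y)\,a(y,z)\le a(x,z)$. It is \emph{separated} if
$k \le a(x,y)$ and $k\le a(y,x)$ together imply $x=y$. A map $f$ is
\emph{non-expansive} if $a(x,y)\le a(fx,fy)$, and \emph{isometric} if equality
holds.

In an autonomous category we write $\lambda,\rho$ for the unitors, $\sw$ for the
symmetry, $\alpha : A\otimes(B\otimes C)\to(A\otimes B)\otimes C$ for the
associator, $\app$ for evaluation, and $\name{g} : I \to (A\multimap B)$ for the
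transpose of $g : A\to B$. A functor $F$ is \emph{autonomous} if it is symmetric
strong monoidal and the canonical maps $F(A\multimap B)\to (FA\multimap FB)$ are
invertible.

\begin{defi}\label{def:vaut}
A \emph{$\V$-autonomous category} is an autonomous category whose hom-sets are
separated $\V$-categories, such that currying is isometric and
\[
  a(g,g')\,a(f,f') \le a(g\circ f,\, g'\circ f'), \qquad
  a(f,f')\,a(g,g') \le a(f\otimes g,\, f'\otimes g') .
\]
A functor between such categories is \emph{non-expansive} or \emph{isometric} if
it is so on each hom-set.
\end{defi}

For integral $\V$ these are the enriched autonomous categories used as models
in~\cite{DN23}. Composing or tensoring with a fixed morphism is non-expansive,
so composing with an isomorphism is isometric. Isometric functors are faithful,
by separation.

A \emph{module} over a quantale $Q$ is a complete lattice with a unital
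associative action of $Q$ that preserves joins in each argument. A map is
\emph{linear} if it preserves joins and the action. We use the following
standard facts~\cite{JT84}. The category $\Mod{Q}$ is autonomous: the unit is
$Q$, the tensor $\otimes_Q$ classifies bilinear maps, and the internal hom is
the module $\Hom_Q$ of all linear maps. A bijective linear map is an
isomorphism. Modules can be presented by generators and infinitary relations. A
linear map out of a presented module is then an assignment on generators that
respects the relations, and likewise for a bilinear map in each argument.

A \emph{$\V$-algebra} is a quantale $Q$ with a homomorphism $\V\to Q$, or
equivalently a commutative monoid in $\Mod{\V}$. Every $Q$-module is then a
$\V$-module, and hence a separated $\V$-category under
\[
  a(m,n) = \bigvee\{\, q\in \V \mid qm \le n \,\},
  \qquad\text{so that}\qquad q\le a(m,n) \iff qm\le n .
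\]
On $\Hom_Q(M,N)$ this is the uniform distance
$a(\varphi,\psi)=\bigwedge_{m} a(\varphi m,\psi m)$. Composition and tensoring
are $\V$-bilinear, and currying is a $\V$-linear isomorphism. Thus $\Mod{Q}$ is
$\V$-autonomous.

\begin{exa}
For the Boolean quantale, $a$ records the pointwise order on linear maps. For
the metric quantale $([0,\infty],\ge,+)$, each $q$ acts on a module as a shift,
and $a(m,n)$ is the smallest shift that moves $m$ below $n$.
\end{exa}

For a $\V$-category $X$, let $\Psh X$ be the $\V$-module of maps $p : X\to\V$
with $a(x,y)\,p(y)\le p(x)$. It contains each $a(-,y)$, and the Yoneda lemma
gives
\begin{equation}\label{eq:yoneda}
  q\, a(-,y) \le a(-,y') \iff q \le a(y,y') .
\end{equation}

\subsection{Theories over an arbitrary quantale}

We use the linear $\lambda$-calculus of \cite[\S2.1]{DN23}. Types are built from
ground types by $I$, $\otimes$, and $\multimap$. Terms are built from variables
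and operation symbols by
\[
  \ast,\qquad v\ \mathtt{to}\ \ast.\,w,\qquad v\otimes w,\qquad
  \mathtt{pm}\ v\ \mathtt{to}\ x\otimes y.\,w,\qquad \lambda x.\,v,\qquad v\,w,
\]
with each variable used exactly once. By \emph{$\beta\eta$-equations} we mean
the usual $\beta$-laws, $\eta$-laws, and commuting conversions
\cite[Fig.~3]{DN23}. We need three facts about the calculus without labels.

\begin{thm}[{\cite[\S2]{DN23}}]\label{thm:classical}\leavevmode
\begin{enumerate}
\item An interpretation of ground types and operations in an autonomous category
extends to all judgements and satisfies the $\beta\eta$-equations. Up to
structural isomorphisms, permuting variables does not change $\sem{v}$, and
$\sem{v[w/x]}=\sem{v}\circ(\id\otimes\sem{w})$.
\item For an ordinary theory, the types and the classes of provably equal terms
$x:A\rhd v:B$ form an autonomous category. Composition is substitution, and
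tensoring and currying are given by term constructors. This category carries a
model that sends $\Gamma\rhd v$ to the class of the term obtained by packing
$\Gamma$ into one variable by pattern matching. Every model induces a strict
autonomous functor $[v]\mapsto\sem{v}$ out of it.
\item An autonomous functor $F$ turns an interpretation $M$ into an
interpretation $F_*M$. For $\Gamma\rhd v:A$ one has
$\sem{v}_{F_*M}=i_A\circ F\sem{v}_M\circ i_\Gamma$, where the isomorphisms $i_A$
and $i_\Gamma$ do not depend on $v$.
\end{enumerate}
\end{thm}

\begin{defi}\label{def:theory}
A \emph{linear $\V\lambda$-theory} consists of sets of ground types, operation
symbols, and axioms $\Gamma\rhd v=_q w:A$ with $q\in\V$. We write $v=w$ for the
pair $v=_k w$, $w=_k v$. The \emph{theorems} are generated from the axioms and
the $\beta\eta$-equations by permutation of contexts and the rules
\begin{gather*}
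  \frac{}{v=_k v}\ \textbf{(refl)} \qquad
  \frac{u=_q v\quad v=_r w}{u=_{qr}w}\ \textbf{(trans)} \qquad
  \frac{v=_q w\quad r\le q}{v=_r w}\ \textbf{(weak)} \\[1ex]
  \frac{v=_{q_i}w\quad (i\in J)}{v=_{\bigvee_i q_i}w}\ \textbf{(join)}\qquad
  \frac{v=_q w\quad v'=_r w'}{v[v'/x]=_{qr}w[w'/x]}\qquad
  \frac{v_i=_{q_i}w_i\quad(1\le i\le n)}
       {o(v_1,\dots,v_n)=_{q_1\cdots q_n}o(w_1,\dots,w_n)}
\end{gather*}
where $J$ is any set and $o$ is any term constructor or operation symbol. An
interpretation in a $\V$-autonomous category \emph{satisfies} $v=_q w$ if
$q\le a(\sem v,\sem w)$. It is a \emph{model} if it satisfies the axioms.
\end{defi}

Theories with proper classes of symbols, which are allowed in~\cite{DN23}, are
covered by passing to a larger universe. The quantale that we construct then
lives in that universe. The next proposition is the term model argument
of~\cite{DN23}, adapted to the rule \textbf{(join)}.

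\begin{prop}\label{prop:syn}
Every model of a theory $\Th$ satisfies all its theorems. Moreover there is a
small $\V$-autonomous category $\Syn(\Th)$ with a model that satisfies only the
theorems.
\end{prop}

\begin{proof}
The rules \textbf{(refl)}, \textbf{(trans)}, \textbf{(weak)}, and
\textbf{(join)} are sound because hom-sets are $\V$-categories. Each term
constructor is interpreted by composing, tensoring, and currying the denotations
of its arguments together with fixed morphisms. The same holds for substitution
and permutation, by Theorem~\ref{thm:classical}(1). So the remaining rules are
sound by Definition~\ref{def:vaut}.

The pairs $v=w$ derivable in $\Th$ form an ordinary theory. Let $\Syn(\Th)$ be
its category from Theorem~\ref{thm:classical}(2), and put
$a([v],[w])=\bigvee\{q\mid v=_q w\text{ is a theorem}\}$. This is well defined
by \textbf{(trans)}. By \textbf{(join)} and \textbf{(weak)},
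\[
  q\le a([v],[w]) \iff v=_q w \text{ is a theorem}.
\]
It follows that the hom-sets are separated $\V$-categories. The substitution and
constructor rules give the two inequalities of Definition~\ref{def:vaut}. They
also show that currying and uncurrying are non-expansive, so currying is
isometric. Finally, packing a context into one variable preserves labels, and so
does the inverse operation of substituting $x_1\otimes\dots\otimes x_n$ (or
$\ast$) for that variable. Hence the canonical model satisfies exactly the
theorems.
\end{proof}

\begin{rem}\label{rem:agree}
Suppose that $\V$ is continuous and integral, and that labels are drawn from a
basis as in~\cite{DN23}. The system of that paper, which has finite joins and an
Archimedean rule, is sound and complete for the same models as ours
\cite[Thm.~3.16]{DN23}. The two systems thus prove the same equations with
labels in the basis, and our results apply to both.

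For metric reasoning one adds the rule that infers $w=_q v$ from $v=_q w$. The
distances of $\Syn(\Th)$ are then symmetric. In that case we give $\Mod{Q}$ the
distance $a(\varphi,\psi)\wedge a(\psi,\varphi)$, for which it is again
$\V$-autonomous. A functor out of $\Syn(\Th)$ that is isometric for $a$ remains
so for this distance, and Theorem~\ref{thm:complete} below carries over.
\end{rem}

\section{From enriched categories to modules}\label{sec:main}

Fix a small $\V$-autonomous category $\C$. We would like to represent an object
$A$ by its points $I\to A$. There are three obstacles: points need not separate
morphisms, a point of $A\otimes B$ need not decompose, and a linear map on
points need not come from $A\multimap B$. Adjoining a dual basis to every object
would remove all three, but it would also force equations that fail in $\C$.

We therefore adjoin a weak form of dual basis, in stages $j\in\N$. At stage $j$
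each object receives a generic point $c_j$ and a coordinate $\xi_j$. The
coordinate applies only to elements $u$ from earlier stages, and it satisfies
$\xi_j(u)\,c_j=e_j u$ for a new scalar $e_j$. We then require any infinitely
many of the $e_j$ to have join $1$. Every element precedes almost all stages, so
this is enough to act as a dual basis.

\subsection{Letters and words}

A point of $B$ that uses a generic point of $A$ is a point of $A\multimap B$. A
point of $B$ that uses a coordinate of $A$ will be recorded as a point of
$A\otimes B$. Words keep track of such uses.

\begin{defi}\label{def:letters}
The \emph{letters} are $\lone$, $\lte$, and the \emph{open} letters
$\ltc_A,\ltd_A$ for each object $A$. They have a partial commutative product:
$\lone$ is a unit, $\ltc_A\ltd_A=\lte$, and no other product is defined. To each
letter we attach an endofunctor of $\C$,
\[
  T_{\lone}=T_{\lte}=\mathrm{Id},\qquad T_{\ltc_A}=A\multimap -,\qquad
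  T_{\ltd_A}=A\otimes - .
\]
Whenever $st$ is defined we have a natural map
$m_{s,t}:T_sB\otimes T_tC\to T_{st}(B\otimes C)$. In $\lambda$-notation,
\begin{align*}
  m_{\lone,\lone}=m_{\lte,\lone}&=\id, &
  m_{\ltc_A,\lone}(f\otimes z)&=\lambda x.\, (fx\otimes z),\\
  m_{\ltd_A,\lone}((x\otimes y)\otimes z)&=x\otimes(y\otimes z), &
  m_{\ltc_A,\ltd_A}(f\otimes(x\otimes z))&=fx\otimes z,
\end{align*}
and the other cases are fixed by $m_{t,s}=T_{st}(\sw)\circ m_{s,t}\circ\sw$.
\end{defi}

A \emph{word} is a sequence $\sigma$ of letters, indexed by $\N$, that equals
$\lone$ at almost all positions. The word $\varnothing$ is constantly $\lone$,
and $s^j$ has $s$ at position $j$ and $\lone$ elsewhere. Words are multiplied
pointwise, and a product is defined when it is defined at every position. Put
\[
  T_\sigma=T_{\sigma(0)}\circ T_{\sigma(1)}\circ T_{\sigma(2)}\circ\cdots .
\]
For $\sigma\tau$ defined we construct
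$m_{\sigma,\tau}:T_\sigma B\otimes T_\tau C\to T_{\sigma\tau}(B\otimes C)$ by
recursion. We set $m_{\varnothing,\varnothing}=\id$. If $\sigma,\tau$ have first
letters $s,t$ and tails $\sigma',\tau'$, we set
\[
  m_{\sigma,\tau}=T_{st}(m_{\sigma',\tau'})\circ m_{s,t}.
\]
Thus $m_{\sigma,\tau}$ has one factor for each position. The factor is an
identity when neither letter at that position is open.

\begin{lem}\label{lem:laws}
The product $(\sigma\tau)\upsilon$ is defined iff $\sigma(\tau\upsilon)$ is, and
then they are equal. The maps $m_{\sigma,\tau}$ are natural, and whenever the
products are defined,
\begin{gather*}
  T_\sigma(\rho)\circ m_{\sigma,\varnothing}=\rho,\qquad
  T_{\sigma\tau}(\sw)\circ m_{\sigma,\tau}=m_{\tau,\sigma}\circ\sw,\\
  T_{\sigma\tau\upsilon}(\alpha)\circ m_{\sigma,\tau\upsilon}\circ
  (\id\otimes m_{\tau,\upsilon})
  = m_{\sigma\tau,\upsilon}\circ(m_{\sigma,\tau}\otimes\id)\circ\alpha .
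\end{gather*}
\end{lem}

\begin{proof}
Consider letters first. The symmetry law holds by definition, and the unit law
is a $\beta\eta$-equality. A product of three letters is defined, in either
bracketing, iff at most one of them differs from $\lone$ or they are
$\ltc_A,\ltd_A,\lone$ in some order. Both sides of the associativity law then
reduce to the tensor of the three inputs, modified as follows.
\begin{itemize}
\item If no letter is open, there is no modification.
\item If only $\ltc_A$ is open, with input $f$, then $f$ is replaced by $fx$ and
the result is prefixed with $\lambda x$.
\item If only $\ltd_A$ is open, with input $x\otimes y$, then this input is
replaced by $y$ and $x$ is tensored on the left of the result.
\item If both occur, then $f$ is replaced by $fx$ and $x\otimes y$ by $y$.
\end{itemize}
For words we use induction on the length. By naturality of $m_{st,u}$,
\[
  m_{\sigma\tau,\upsilon}\circ(m_{\sigma,\tau}\otimes\id)
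  =T_{stu}\bigl(m_{\sigma'\tau',\upsilon'}\circ(m_{\sigma',\tau'}\otimes\id)\bigr)
  \circ m_{st,u}\circ(m_{s,t}\otimes\id),
\]
where $s,t,u$ are the first letters and primes denote tails. The other
bracketing expands in the same way. Associativity thus follows from the law for
the tails and the law for the first letters. The unit and symmetry laws follow
likewise.
\end{proof}

\subsection{The quantale and its modules}

For points $h:I\to T_\sigma B$ and $h':I\to T_\tau C$, with $\sigma\tau$
defined, write $h* h'=m_{\sigma,\tau}\circ(h\otimes h')\circ\lambda^{-1}$. This
is a point of $T_{\sigma\tau}(B\otimes C)$.

\begin{defi}\label{def:G}
For an object $B$, let $GB$ be the $\V$-module with a generator $[\sigma,h]$ for
each word $\sigma$ and each $h:I\to T_\sigma B$, subject to
\begin{align}
  a(h,h')\,[\sigma,h]&\le[\sigma,h'], \tag{R1}\label{R1}\\
  [\sigma,h]&=\bigvee_{j\in J}\,[\sigma\lte^j,h]
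  \qquad\text{for every infinite } J\subseteq\N. \tag{R2}\label{R2}
\end{align}
Here and below, a bracket whose word is undefined stands for $\bot$. We
abbreviate $[\varnothing,h]$ to $[h]$. For $g:B\to C$ we define $G(g):GB\to GC$,
and also a product $\boxtimes:GB\times GC\to G(B\otimes C)$, by
\[
  G(g)[\sigma,h]=[\sigma,T_\sigma(g)\circ h],\qquad
  [\sigma,h]\boxtimes[\tau,h']=[\sigma\tau,h* h'].
\]
\end{defi}

Note that $\sigma\lte^j$ is defined iff $\sigma(j)=\lone$, and then
$T_{\sigma\lte^j}=T_\sigma$. So \eqref{R2} is well typed.

\begin{prop}\label{prop:lax}
These formulas define a lax symmetric monoidal functor $G:\C\to\Mod{\V}$ with
unit $[\id_I]$. Consequently $Q:=GI$ is a $\V$-algebra, and $G$ lifts to a lax
symmetric monoidal functor $\C\to\Mod{Q}$ whose unit map is the identity.
\end{prop}

\begin{proof}
Both formulas respect \eqref{R1}, because composing and tensoring with fixed
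morphisms is non-expansive. Clearly $G(g)$ respects \eqref{R2}. Next multiply an
instance of \eqref{R2} by $[\tau,h']$. If $\sigma\tau$ is undefined, then so is
each $\sigma\lte^j\tau$, and both sides become $\bot$. Otherwise
$\sigma\lte^j\tau$ is defined iff $\sigma(j)=\tau(j)=\lone$, and then
$m_{\sigma\lte^j,\tau}=m_{\sigma,\tau}$. We obtain the instance of \eqref{R2}
for $[\sigma\tau,h*h']$. The second argument is treated in the same way. So
$G(g)$ is $\V$-linear and $\boxtimes$ is $\V$-bilinear.

Functoriality, naturality of $\boxtimes$, and the unit, symmetry, and
associativity laws need only be checked on generators, where they follow from
Lemma~\ref{lem:laws}. The last claim holds for every lax symmetric monoidal
functor. The action is $rz=G(\lambda)(r\boxtimes z)$, and the same laws make
$G(g)$ linear and $\boxtimes$ bilinear over $Q$.
\end{proof}

Let $e_j=[\lte^j,\id_I]\in Q$. Then $e_j[\sigma,h]=[\sigma\lte^j,h]$, and
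\eqref{R2} says that
\begin{equation}\label{eq:cover}
  \bigvee_{j\in J}e_j=1\quad\text{for every infinite }J\subseteq\N .
  \qquad\text{In particular } e_j\le 1 .
\end{equation}
We first check that the relations have not shortened any distance.

\begin{lem}\label{lem:split}
The $\V$-linear map $\iota:\Psh\C(I,B)\to GB$ given by
$\iota(p)=\bigvee_h p(h)[h]$ has a $\V$-linear retraction. Moreover
$a([h],[h'])=a(h,h')$.
\end{lem}

\begin{proof}
Let $\pi[\sigma,h]=a(-,h)$ if $\sigma$ has no open letter, in which case
$T_\sigma B=B$, and let $\pi[\sigma,h]=\bot$ otherwise. This respects \eqref{R1}
by \eqref{eq:yoneda}. It respects \eqref{R2} because the terms with a defined
word all have the same image as $[\sigma,h]$, and there is at least one such
term. We have $\pi\iota(p)=\bigvee_h p(h)\,a(-,h)=p$. Also $\iota(a(-,h))=[h]$
by \eqref{R1}. Hence $q[h]\le[h']$ iff $q\,a(-,h)\le a(-,h')$, and
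\eqref{eq:yoneda} finishes the proof.
\end{proof}

\subsection{Generic points and coordinates}

A word $\sigma$ is \emph{clear at $j$} if $\sigma(j)=\lone$ and no open letter
occurs after position $j$. Every word is clear at all sufficiently large $j$. If
$\sigma$ is clear at $j$, then $T_{\sigma s^j}=T_\sigma\circ T_s$ for each
letter $s$. This allows us to define
\[
\begin{array}{ll}
  L_j^s:G(T_sB)\to GB, & [\sigma,h]\mapsto[\sigma s^j,h],\\[2pt]
  D_j^A:GB\to G(A\multimap B), & [\sigma\ltc_A^j,h]\mapsto[\sigma,h],\\[2pt]
  E_j:GB\to GB, & [\sigma,h]\mapsto[\sigma,h]\ \text{ and }\
                  [\sigma\lte^j,h]\mapsto[\sigma,h].
\end{array}
\]
In each line $\sigma$ ranges over the words that are clear at $j$, and all other
generators are sent to $\bot$.

\begin{lem}\label{lem:ops}
These assignments extend to $\V$-linear maps.
\end{lem}

\begin{proof}
They change only the word, so they respect \eqref{R1}. Let $F$ be one of them
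and let $z$ be a generator. For $i\ne j$, putting $\lte$ at a position $i$ that
holds $\lone$ affects none of the conditions above. Hence $F(e_iz)=e_iF(z)$.
Moreover $F(e_jz)$ is $\bot$, or else $F=E_j$ and it is $F(z)$. Applying
\eqref{eq:cover} to $J\setminus\{j\}$ gives $\bigvee_{i\in J}F(e_iz)=F(z)$,
which is \eqref{R2}.
\end{proof}

These maps are in general not $Q$-linear. Write $P_j=L_j^{\lone}$. This map
keeps the generators whose word is clear at $j$ and kills the others. We call an
element $z$ \emph{clear at $j$} if $P_jz=z$. Checking on generators, we see that
$L_j^{\lte}z=e_jP_jz$, that $P_jz\le z$, and that for every infinite $J$,
\begin{equation}\label{eq:exhaust}
  \bigvee_{j\in J}P_jz\;=\;z\;=\;\bigvee_{j\in J}e_jP_jz .
\end{equation}
If $\sigma,\tau$ are clear at $j$, then the recursion for $m$ gives
$m_{\sigma s^j,\tau t^j}=T_{\sigma\tau}(m_{s,t})\circ m_{\sigma,\tau}$ whenever
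$\sigma\tau$ and $st$ are defined. Checking on generators again, we obtain for
$st$ defined
\begin{equation}\label{eq:L}
  L_j^su\boxtimes L_j^tz=L_j^{st}\,G(m_{s,t})(P_ju\boxtimes P_jz),
  \qquad\qquad G(g)\,L_j^s=L_j^s\,G(T_sg).
\end{equation}
In particular, being clear at $j$ is preserved by $\boxtimes$ and by each
$G(g)$.

Now fix objects $A$ and $B$. For $u\in GA$ and $f\in G(A\multimap B)$ define
\begin{gather*}
  c_j=L_j^{\ltc_A}[\name{\id_A}]\in GA,\qquad
  \Xi_j=L_j^{\ltd_A},\qquad
  \xi_j(u)=\Xi_j\,G(\rho^{-1})u\in Q,\\
  f\at u=G(\app)(f\boxtimes u)\in GB,\qquad D_j=D_j^A .
\end{gather*}
The operation $\at$ is $Q$-bilinear, and $c_i$ is clear at every $j>i$.

\begin{lem}\label{lem:basis}
Let $p\in G(A\otimes B)$. Let $u\in GA$, $z\in GB$, and $f\in G(A\multimap B)$
be clear at $j$. Then
\[
\begin{array}{ll}
  \textup{(a)}\ \ c_j\boxtimes\Xi_jp=e_jP_jp, \qquad\qquad&
  \textup{(b)}\ \ \xi_j(u)\,z=\Xi_j(u\boxtimes z),\\[2pt]
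  \textup{(c)}\ \ \xi_j(u)\,c_j=e_ju, &
  \textup{(d)}\ \ f\at c_j=L_j^{\ltc_A}f .
\end{array}
\]
\end{lem}

\begin{proof}
We use \eqref{eq:L}, together with
$[h]\boxtimes y=G((h\otimes\id)\circ\lambda^{-1})y$ and its mirror image. The
latter hold because $[h]=G(h)1$.

(a) The left side is
$L_j^{\lte}\,G(m_{\ltc_A,\ltd_A})([\name{\id_A}]\boxtimes P_jp)$. The morphism
$x\otimes y\mapsto m_{\ltc_A,\ltd_A}(\name{\id_A}\otimes(x\otimes y))$ is the
identity, so this equals $L_j^{\lte}P_jp=e_jP_jp$.

(b) Since $z=L_j^{\lone}z$, the left side is $\Xi_j\,G(g)(u\boxtimes z)$ with
$g=(\id_A\otimes\lambda)\circ m_{\ltd_A,\lone}\circ(\rho^{-1}\otimes\id)$. This
$g$ is the identity.

(c) Apply (a) with $B=I$ and $p=G(\rho^{-1})u$, and then apply $G(\rho)$.

(d) The left side is
$L_j^{\ltc_A}\,G((A\multimap\app)\circ m_{\lone,\ltc_A})
(f\boxtimes[\name{\id_A}])$. The morphism
$y\mapsto(A\multimap\app)(m_{\lone,\ltc_A}(y\otimes\name{\id_A}))$ is
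$y\mapsto\lambda x.\,yx$, which is the identity.
\end{proof}

\begin{lem}\label{lem:extract}
Let $f\in G(A\multimap B)$ and $z\in GB$ be arbitrary, and let $u\in GA$ be a
generator whose word is clear at $j$. Then
\[
  \textup{(a)}\ \ D_j(f\at c_j)=P_jf,\qquad
  \textup{(b)}\ \ E_j(e_jz)=P_jz,\qquad
  \textup{(c)}\ \ E_j(\xi_j(u)\,z)=D_jz\at u .
\]
\end{lem}

\begin{proof}
By $\V$-linearity we may assume that $f$ and $z$ are generators, with word
$\tau$.

(a) If $\tau$ is clear at $j$, use Lemma~\ref{lem:basis}(d). Otherwise the word
$\tau\ltc_A^j$ of $f\at c_j$ is undefined, or has $\lte$ at $j$, or has an open
letter after $j$. Then both sides are $\bot$.

(b) If $\tau$ is clear at $j$, both sides are $z$. Otherwise $\tau\lte^j$ is
undefined or has an open letter after $j$, and both sides are $\bot$.

(c) Suppose that $\tau=\tau'\ltc_A^j$ with $\tau'$ clear at $j$. Then $D_jz$ is
clear at $j$, and $z=D_jz\at c_j$ by Lemma~\ref{lem:basis}(d). By
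Lemma~\ref{lem:basis}(c),
\[
  \xi_j(u)\,z=D_jz\at(\xi_j(u)\,c_j)=e_j(D_jz\at u).
\]
Since $D_jz\at u$ is clear at $j$, part (b) gives the claim.

Suppose now that $\tau$ is not of this form, so that $D_jz=\bot$. Let $\sigma$
be the word of $u$. The word of $\xi_j(u)z$ is $\sigma\ltd_A^j\tau$. If
$\tau(j)\ne\ltc_A$, this word is undefined or open at $j$. If $\tau(j)=\ltc_A$,
then $\tau$ is open at some $i>j$, where $\sigma$ is not. So the word is
undefined or open at $i$. In all these cases $E_j$ returns $\bot$.
\end{proof}

\subsection{The representation theorem}

We now show that $G$ preserves tensors and internal homs.

\begin{prop}\label{prop:tensor}
The map $\mu:GA\otimes_QGB\to G(A\otimes B)$ induced by $\boxtimes$ is an
isomorphism.
\end{prop}

\begin{proof}
Define $\V$-linear maps $G(A\otimes B)\to GA\otimes_Q GB$ by
\[
  \psi_j(p)=c_j\otimes\Xi_jp,\qquad\qquad \psi(p)=\bigvee_{j\in\N}\psi_j(p).
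\]
By Lemma~\ref{lem:basis}(a) and \eqref{eq:exhaust} we have
$\mu\psi(p)=\bigvee_je_jP_jp=p$.

For the other composite, note first that if $u\in GA$ and $z\in GB$ are clear at
$j$, then Lemma~\ref{lem:basis}(b,c) gives
\begin{equation}\label{eq:psi}
  \psi_j(u\boxtimes z)=c_j\otimes\xi_j(u)z=\xi_j(u)c_j\otimes z=e_j(u\otimes z).
\end{equation}
As a $\V$-module, $GA\otimes_QGB$ is generated by the elements $u\otimes z$ with
$u,z$ generators. Fix such $u,z$ and put $p=u\boxtimes z$. Choose $n$ such that
their words are clear at all $j\ge n$. By \eqref{eq:psi} and \eqref{eq:cover},
$\bigvee_{j\ge n}\psi_j(p)=u\otimes z$.

It remains to bound $\psi_i(p)$ for $i<n$. For $j\ge n$, both $c_i$ and $\Xi_ip$
are clear at $j$, and so
\begin{align*}
  e_j\,\psi_i(p)
  &=\psi_j(c_i\boxtimes\Xi_ip) && \{\text{Equation~\eqref{eq:psi}}\}\\
  &=\psi_j(e_iP_ip) && \{\text{Lemma~\ref{lem:basis}(a)}\}\\
  &\le\psi_j(p) && \{e_i\le1,\ P_ip\le p\}\\
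  &\le u\otimes z .
\end{align*}
Taking the join over $j\ge n$ gives $\psi_i(p)\le u\otimes z$. Thus
$\psi\mu(u\otimes z)=u\otimes z$, and $\mu$ is bijective.
\end{proof}

\begin{prop}\label{prop:hom}
The map $G(A\multimap B)\to\Hom_Q(GA,GB)$ that sends $f$ to $f\at-$ is an
isomorphism.
\end{prop}

\begin{proof}
It is injective, since $f=\bigvee_jD_j(f\at c_j)$ by Lemma~\ref{lem:extract}(a)
and \eqref{eq:exhaust}.

For surjectivity let $\varphi:GA\to GB$ be any $Q$-linear map. Put
\[
  f_j=D_j\,\varphi(c_j),\qquad\qquad g_n=\bigvee_{j\ge n}f_j .
\]
If $u$ is a generator whose word is clear at $j$, then
\begin{align*}
  P_j\,\varphi(u)
  &=E_j(e_j\,\varphi(u)) && \{\text{Lemma~\ref{lem:extract}(b)}\}\\
  &=E_j(\xi_j(u)\,\varphi(c_j))
     && \{\text{Lemma~\ref{lem:basis}(c), $\varphi$ is $Q$-linear}\}\\
  &=f_j\at u && \{\text{Lemma~\ref{lem:extract}(c)}\}.
\end{align*}
Taking joins and using \eqref{eq:exhaust}, we find that
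\begin{equation}\label{eq:tail}
  \varphi(u)=g_n\at u\quad
  \text{whenever the word of the generator $u$ is clear at all } j\ge n .
\end{equation}
Apply this to $u=c_i$ with $i<n$. By Lemma~\ref{lem:extract}(a),
\[
  f_i=D_i(g_n\at c_i)=P_i\,g_n\le g_n .
\]
Hence $g_n=g_0$ for every $n$. Now \eqref{eq:tail} says that $\varphi$ and
$g_0\at-$ agree on all generators, so they are equal.
\end{proof}

\begin{thm}[Representation]\label{thm:rep}
Let $\V$ be any quantale and $\C$ a small $\V$-autonomous category. There are a
$\V$-algebra $Q$ and an isometric autonomous functor $G:\C\to\Mod{Q}$.
\end{thm}

\begin{proof}
The functor $G$ is symmetric strong monoidal by Propositions~\ref{prop:lax}
and~\ref{prop:tensor}. Its comparison map for internal homs is the transpose of
$G(\app)\circ\mu$, which is the isomorphism of Proposition~\ref{prop:hom}. For
$g:A\to B$, this isomorphism sends $[\name g]$ to $G(g)$. Since $\V$-linear
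isomorphisms are isometric, Lemma~\ref{lem:split} gives
\[
  a(G(g),G(g'))=a([\name g],[\name{g'}])=a(\name g,\name{g'})=a(g,g').\qedhere
\]
\end{proof}

Any autonomous category becomes $\V$-autonomous, for $\V$ non-trivial, under the
\emph{discrete} distance: $a(f,g)=k$ if $f=g$, and $a(f,g)=\bot$ otherwise. So
every small autonomous category has a faithful autonomous functor into the
modules over a quantale.

\subsection{Completeness and equivalence}

\begin{thm}[Soundness \& Completeness for modules]\label{thm:complete}
Let $\V$ be any quantale and $\Th$ a linear $\V\lambda$-theory. There are a
$\V$-algebra $Q$ and a model $M$ of $\Th$ in $\Mod{Q}$ such that, for all
$\Gamma\rhd v:A$, $\Gamma\rhd w:A$, and $q\in\V$, the following are equivalent:
\begin{enumerate}
\item $v=_qw$ is a theorem of $\Th$;
\item $v=_qw$ holds in all models of $\Th$ in $\V$-autonomous categories;
\item $v=_qw$ holds in all models of $\Th$ in modules over $\V$-algebras;
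\item $q\,\sem v_M\le\sem w_M$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be the model in $\Syn(\Th)$ given by Proposition~\ref{prop:syn}. Apply
Theorem~\ref{thm:rep} to $\Syn(\Th)$ and put $M=G_*U$. By
Theorem~\ref{thm:classical}(3),
\[
  a(\sem v_M,\sem w_M)=a(G\sem v_U,G\sem w_U)=a(\sem v_U,\sem w_U).
\]
So $M$ satisfies exactly the theorems. Thus $M$ is a model, which gives
(3)$\Rightarrow$(4), and we have (4)$\Rightarrow$(1). The implication
(1)$\Rightarrow$(2) is soundness, and (2)$\Rightarrow$(3) is immediate.
\end{proof}

As in \cite[\S3.5]{DN23}, take as morphisms between $\V$-autonomous categories
the isomorphism classes of non-expansive autonomous functors. Take as morphisms
between theories those between their syntactic categories. Call a small
autonomous category with $\V$-valued distances on its hom-sets a \emph{category
of modules} if its distances are induced along a faithful autonomous functor
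into $\Mod{Q}$, for some $\V$-algebra $Q$.

\begin{cor}[Equivalence]\label{cor:equiv}
For any quantale $\V$, the categories of modules are exactly the small
$\V$-autonomous categories, and $\Syn$ is an equivalence from linear
$\V\lambda$-theories to categories of modules.
\end{cor}

\begin{proof}
Distances induced along a faithful autonomous functor inherit the conditions of
Definition~\ref{def:vaut}. The converse is Theorem~\ref{thm:rep}.

The functor $\Syn$ is full and faithful by definition. Given $\C$, take its
objects as ground types, each interpreted as itself. Take an operation $A\to B$
for all types $A,B$ and every morphism $\sem A\to\sem B$. Take as axioms all
$\V$-equations that this interpretation satisfies, and call the resulting theory
$\Th$. The strict autonomous functor $\Syn(\Th)\to\C$, $[v]\mapsto\sem v$, is
surjective on objects and full. It is isometric, because the theorems of $\Th$
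are exactly the satisfied equations. So it is an equivalence, and its
quasi-inverse is again autonomous and isometric.
\end{proof}

\subsection{Full completeness}

The functor $G$ is not full, as its codomain has joins and new scalars. We show
that the new scalars can be detected by moving the stages.

Let $\theta:\N\to\N$ be strictly increasing. Write $\theta\sigma$ for the word
with $\sigma(i)$ at position $\theta(i)$ and $\lone$ elsewhere. Then
$T_{\theta\sigma}=T_\sigma$ and $m_{\theta\sigma,\theta\tau}=m_{\sigma,\tau}$,
and $\theta$ maps infinite sets to infinite sets. So
$[\sigma,h]\mapsto[\theta\sigma,h]$ defines a $\V$-linear operator $\theta$ on
each $GB$. These operators commute with $\boxtimes$ and with all $G(g)$, and
$\theta c_i=c_{\theta(i)}$. We call a $Q$-linear map $GA\to GB$ \emph{uniform}
if it commutes with every $\theta$.

\begin{thm}[Full completeness]\label{thm:full}
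The uniform maps $GA\to GB$ are exactly the maps $\bigvee_\nu q_\nu\,G(g_\nu)$
with $q_\nu\in\V$ and $g_\nu:A\to B$ in $\C$. They form a $\V$-module isomorphic
to $\Psh\C(A,B)$.
\end{thm}

\begin{proof}
Maps of the stated form are clearly uniform. Let $\varphi$ be uniform, and write
$\varphi=f\at-$ by Proposition~\ref{prop:hom}. Then
\[
  \theta f\at c_{\theta(i)}=\theta(f\at c_i)=f\at c_{\theta(i)} .
\]
Lemma~\ref{lem:extract}(a) gives $P_{\theta(i)}\theta f=P_{\theta(i)}f$ for all
$i$. Hence $\theta f=f$ by \eqref{eq:exhaust}.

Write $f=\bigvee_\nu q_\nu[\sigma_\nu,h_\nu]$. Let $O_j$ keep the generators
with an open letter at $j$ and kill the others. This respects \eqref{R1} and
\eqref{R2}. Choosing $\theta$ with $j$ outside its image, we get
$O_jf=O_j\theta f=\bot$. So every term of the join whose word has an open letter
equals $\bot$, and we discard these terms. Each remaining term is
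$q_\nu\,e_{S_\nu}[h_\nu]$ for a finite set $S_\nu\subseteq\N$, where
$e_S=\prod_{i\in S}e_i\le1$.

We claim that $\bigvee_\theta e_{\theta(S)}=1$ for every finite
$S=\{s_1<\dots<s_n\}$. Indeed, the sets $\theta(S)$ are the sets
$\{t_1<\dots<t_n\}$ with $t_1\ge s_1$ and $t_{l+1}-t_l\ge s_{l+1}-s_l$. Take the
join over $t_n$, then over $t_{n-1}$, and so on, using \eqref{eq:cover} each
time.

Since $f=\theta f\ge q_\nu\,e_{\theta(S_\nu)}[h_\nu]$ for all $\theta$, the
claim gives $f\ge q_\nu[h_\nu]$. Therefore $f=\bigvee_\nu q_\nu[h_\nu]$. Writing
$h_\nu=\name{g_\nu}$, we obtain $\varphi=\bigvee_\nu q_\nu G(g_\nu)$. Finally,
the elements $f$ of this form make up the image of $\iota$. By
Lemma~\ref{lem:split} this image is isomorphic to
$\Psh\C(I,A\multimap B)\cong\Psh\C(A,B)$.
\end{proof}

\section{Examples that delimit the theorem}\label{sec:examples}

In this section $\V$ is non-trivial. The examples use ordinary equations only,
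and so they apply to every such $\V$.

\subsection{An invertible type}

The simplest conceivable form of Theorem~\ref{thm:complete} would have $Q=\V$,
or at least a quantale $Q$ of the kind allowed in~\cite{DN23}. One might also
hope to do without infinite joins. The theory from the introduction excludes all
of this. The argument below extends the classical fact that the symmetry is
trivial on the square of an invertible module over a commutative ring;
see~\cite{Bra14} for this property in general tensor categories.

\begin{prop}\label{prop:line}
Equation \eqref{eq:swap} is not a theorem of \eqref{eq:line}. It nevertheless
holds in every model of \eqref{eq:line} in
\begin{enumerate}
\item $\Mod{Q}$, if $Q$ is integral;
\item $\Mod{Q}$, if the unit of $Q$ is a compact element;
\item the algebras of a finitary commutative monad on sets, for example modules
over a commutative ring or semiring.
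\end{enumerate}
\end{prop}

\begin{proof}
Give real super vector spaces the discrete distance, and interpret $X$ and $Y$
as the odd line. This is a model in which $\sw_{X,X}=-\id$, so \eqref{eq:swap}
is not a theorem.

In any model, tensoring with $X\otimes X$ is an equivalence. So $\sw_{X,X}$ is
multiplication by a unique scalar $s$, and $s^2=1$. We must show that $s=1$. In
case (1) we have $s\le1$, and hence $1=s^2\le s$.

In cases (2) and (3), the element $\eta(1)$ lies in the subalgebra generated by
finitely many tensors $x_1\otimes y_1,\dots,x_n\otimes y_n$. For (2) this holds
because $\eta$ is an isomorphism, so that $\eta(1)$ is compact. Let
$Z=(X\otimes Y)^{\otimes(n+1)}$. The element $\eta(1)^{\otimes(n+1)}$ lies in
the subalgebra of $Z$ generated by the tensors
$\bigotimes_{l=0}^n(x_{i_l}\otimes y_{i_l})$. Each of these has a repeated
index, so it is fixed by an exchange of two $X$-factors. Every such exchange is
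multiplication by $s$. Thus $s$ fixes $\eta(1)^{\otimes(n+1)}$, which
corresponds to $1$ under $Z\cong I$.
\end{proof}

Non-integral quantales and infinite covers of the unit, as in \eqref{eq:cover},
are therefore unavoidable. This is so even when $\V$ is the Boolean or the
metric quantale.

\subsection{Large families of scalars}

The quantale $Q$ must also be allowed to vary with the theory.

\begin{prop}\label{prop:size}
For each locally small $\V$-autonomous category $\D$ there are a theory and an
equation that is not a theorem but holds in all models in $\D$.
\end{prop}

\begin{proof}
Let $\kappa$ be a cardinal larger than $|\D(I,I)|$. Take operations
$s_i,t_{ij},u,v:I\to I$ for $i<j<\kappa$, with the axioms
$t_{ij}(s_i(x))=u(x)$ and $t_{ij}(s_j(x))=v(x)$. In $\D$ two of the $s_i$ must
coincide, and so $u(x)=v(x)$ holds.

Now consider the commutative monoid on the distinct elements
$1,s_i,t_{ij},u,v,0$ in which $t_{ij}s_i=u$, $t_{ij}s_j=v$, and all other
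products of non-units are $0$. It is associative, since every product of three
non-units is $0$. As a one-object autonomous category with the discrete
distance, it is a model in which $u\ne v$.
\end{proof}

\subsection{Free modules and coproducts}

We cannot insist on free modules, that is, on $Q$-weighted
relations~\cite{LMMP13}. These form a compact closed category. In such a
category the canonical endomorphism of $((X\multimap I)\multimap I)\multimap I$
that factors through $X\multimap I$ is the identity. This equation fails for
infinite-dimensional vector spaces, so it is not a theorem of the theory with no
axioms.

Nor can Theorem~\ref{thm:rep} be made to preserve coproducts, as the additive
disjunction of~\cite{NS26} would require. Let $G$ be an autonomous functor from
finite sets to $\Mod{Q}$ that preserves binary coproducts. Then $G(2)\cong Q^2$,
and the isomorphism $1\cong(2\multimap1)$ is sent to the diagonal
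$Q\to\Hom_Q(Q^2,Q)\cong Q^2$. This forces $Q$ to be trivial, and then $G$ is not
faithful.

\section{Concluding notes}\label{sec:concl}

\subsection{The affine calculus}

Assume that $\V$ is integral, as in \cite[\S5.1]{DN23}. The affine calculus has
terms $\mathtt{dis}(v):I$, a congruence rule for them, and an equation that
identifies all terms of type $I$ in a given context. Its models live in
\emph{affine} categories, those whose unit is terminal.

A concrete affine category is the slice $\Mod{Q}/Q$. Its objects are modules $M$
with a linear map $\epsilon_M:M\to Q$, and its morphisms are the linear maps
that preserve $\epsilon$, much as stochastic maps preserve total mass. The unit
$(Q,\id)$ is terminal, and the tensor is $M\otimes_QN$ with
$\epsilon(m\otimes n)=\epsilon_M(m)\epsilon_N(n)$. The internal hom is
\[
  [M,N]=\{(\varphi,r)\in\Hom_Q(M,N)\times Q\mid
          \epsilon_N\circ\varphi=r\,\epsilon_M\},
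  \qquad \epsilon(\varphi,r)=r,
\]
and $f:L\otimes_QM\to N$ is curried to $l\mapsto(f(l\otimes-),\epsilon_L(l))$.
We take distances from $\Mod{Q}$. Currying is isometric because
$q\,\epsilon_L\le\epsilon_L$ for all $q\in\V$. So $\Mod{Q}/Q$ is
$\V$-autonomous.

\begin{thm}\label{thm:affine}
Let $\V$ be integral. Every small affine $\V$-autonomous category has an
isometric autonomous functor into some $\Mod{Q}/Q$. Every affine
$\V\lambda$-theory has a model in some $\Mod{Q}/Q$ that satisfies exactly its
theorems.
\end{thm}

\begin{proof}
Take $G$ from Theorem~\ref{thm:rep}, and equip $GA$ with
$\epsilon_A=G(!_A)$, where $!_A:A\to I$ is the unique morphism. The resulting
functor is isometric and symmetric strong monoidal. Its comparison map
$G(A\multimap B)\to[GA,GB]$ sends $f$ to $(f\at-,\epsilon(f))$. By
Proposition~\ref{prop:hom} this map is bijective, provided that $r$ is
determined by $\varphi$ in the definition of $[GA,GB]$.

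It thus suffices that $r\mapsto r\,\epsilon_A$ be injective. The object
$A\multimap I$ is terminal, so $\name{!_A}:I\to(A\multimap I)$ is invertible.
The map $r\mapsto r\,\epsilon_A$ is $G\name{!_A}$ followed by the isomorphism of
Proposition~\ref{prop:hom}, and is therefore bijective.

For an affine theory, the proof of Proposition~\ref{prop:syn} applies with one
more term constructor, and the extra equation makes the unit of $\Syn(\Th)$
terminal. An autonomous functor between affine categories preserves the maps
$!_A$, so Theorem~\ref{thm:classical}(3) extends to $\mathtt{dis}$. We conclude
as in Theorem~\ref{thm:complete}.
\end{proof}

\subsection{Finite derivations}

Both \textbf{(join)} and the Archimedean rule of~\cite{DN23} can have infinitely
many premisses. Without such a rule, \cite{DN23,NS26} obtain only approximate
completeness. In quantitative algebra, theories that need no infinitary rule are
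called compact~\cite{Mio25,MR26}. The following criterion covers all finitely
axiomatised theories in our setting.

\begin{prop}\label{prop:finite}
Let $\V$ be integral, and suppose that the axioms of $\Th$ use finitely many
labels. Then every theorem of $\Th$ has a finite derivation.
\end{prop}

\begin{proof}
Call a derivation \emph{plain} if it uses neither \textbf{(weak)} nor
\textbf{(join)}. Plain derivations are finite. Let $b(v,w)$ be the join of the
labels $q$ for which $v=_qw$ has a plain derivation. The equations $v=_qw$ with
$q\le b(v,w)$ include the axioms and the $\beta\eta$-equations. They are closed
under all the rules, because products distribute over joins. So they include all
theorems.

If $q_1,\dots,q_m$ are the labels of the axioms, then each plain derivation has
a label $q_1^{n_1}\cdots q_m^{n_m}$. As $\V$ is integral, this label is antitone
in $(n_1,\dots,n_m)$. By Dickson's lemma, every subset of $\N^m$ has finitely
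many minimal elements. Hence $b(v,w)$ is the join of the labels of finitely many
plain derivations. One finite use of \textbf{(join)} and one use of
\textbf{(weak)} now derive any theorem $v=_qw$.
\end{proof}

For these theories Theorem~\ref{thm:complete} is thus an exact completeness
theorem for a finitary proof system, with no continuity assumption on $\V$.

\subsection{Future work}

Three questions remain open here. Section~\ref{sec:examples} shows that additive
disjunction needs a target other than modules with their coproducts, and we do
not know a comparably concrete one. We have not investigated whether the graded
modalities of~\cite{DNgraded} extend from the image of $G$ to all of $\Mod{Q}$.
Finally, it would be useful to characterise the theories that are complete for
quantales with a compact unit, for which Proposition~\ref{prop:line} gives one
obstruction.

\end{document}
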